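\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqu}{\F_q^{\times}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\pH}{{}^{\mathrm p}\!H}
\newcommand{\ft}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
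\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An uncertainty principle for algebraic varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bir\'o--Meshulam--Tao uncertainty principle fails over non-prime fields and in higher dimensions. We prove a geometric substitute that holds in $\F_q^d$ in every characteristic. Suppose that the Fourier transform of $f$ is supported on a variety $Y$. If no subvariety of $X$ has all of its normal vectors in the cone of $Y$ at infinity, then only an $O(1/q)$ fraction of the mass of $f$ lies on $X$. For varieties in general position in large characteristic, a refinement gives the best possible bound in every codimension. For arbitrary varieties, we show that approximate solutions of the two support conditions are close to exact ones. We also prove the strong uncertainty property of Garcia, Karaali, and Katz for all characters of order at least $q^{1/2+o(1)}$ on a subgroup of $\F_q^\times$ of fixed index, and we show that the exponent $1/2$ is optimal.
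\end{abstract}

\maketitle

\section{Introduction}

According to a theorem of Chebotar\"ev, the Fourier matrix of prime order $p$ has no vanishing minor \cite{SL}. An equivalent statement, found independently by Bir\'o, Meshulam, and Tao, is that $|\supp f|+|\supp\ft f|\geq p+1$ for each nonzero $f\colon\F_p\to\C$; see \cite{Tao}. Garcia, Karaali, and Katz \cite{GKK} sharpened this inequality for functions with multiplicative symmetry and asked what remains of it over other finite fields.

The difficulty comes from subspaces. The indicator function of a subspace of $\Fq^d$ has its Fourier transform supported on the orthogonal subspace, and both sets can be very small. Thus an uncertainty principle for large subsets of $\Fq^d$ must take their shape into account. We prove such a principle for algebraic varieties, which include the closed orbits of all linear algebraic groups of symmetries. It applies to sets as large as hypersurfaces, it is stable under perturbation, and it places no condition on the values of the function.

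\subsection{Submatrices of the Fourier matrix}

Let $\Fq$ have characteristic $p$, canonical additive character $\psi$, and algebraic closure $k$. The \emph{Fourier transform} of $f\colon\Fq^d\to\C$ is
\[
\ft f(\xi)=q^{-d/2}\sum_{x\in\Fq^d}f(x)\psi(x\cdot\xi).
\]
Throughout, $X$ and $Y$ are nonempty, possibly singular or reducible, closed subvarieties of $V=\A^d_k$. We assume that they are cut out by polynomials over $\Fq$ of degree at most $D$, where $D\geq2$, and we put
\[
C=(D+2)^{2d+1}.
\]
Let $F_{X,Y}$ be the submatrix of the unitary Fourier matrix with columns $X(\Fq)$ and rows $Y(\Fq)$. A \emph{solution} for $(X,Y)$ is a function $f$ with $\supp f\subseteq X$ and $\supp\ft f\subseteq Y$. There is a nonzero solution if and only if the operator norm $\|F_{X,Y}\|$ equals $1$.

The uncertainty principle of Matolcsi--Sz\H{u}cs and Donoho--Stark \cite{MS,DS} follows from the bound $\|F_{X,Y}\|^2\leq|X(\Fq)|\,|Y(\Fq)|/q^d$; see also \cite{GJ}. In general this says nothing once $\dim X+\dim Y\geq d$. Meshulam \cite{Meshulam} and Bir\'o and Lev \cite{BL} give finer conditions on the cardinalities. Iosevich, Jaming, and Mayeli \cite{IJM} use the geometry of one of the two sets, through restriction estimates. When $Y$ is a sphere, their theorem and the Stein--Tomas estimate allow $X$ to have about $q^{(d+1)/2}$ points, which is far fewer than a hypersurface has when $d$ is large.

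\subsection{A geometric uncertainty principle}

The \emph{cone at infinity} $Y_\infty\subseteq V$ is the common zero set of the leading forms of all nonzero polynomials that vanish on $Y$. It is the cone over the points at infinity of $Y$, and it has the same dimension as $Y$. The \emph{normal space} of a variety $Z\subseteq V$ at a smooth point $z$ is $(T_zZ)^\perp$, taken with respect to the dot product.

\begin{definition}\label{def:transverse}
We say that $X$ is \emph{$\kappa$-transverse} to $Y$ if each irreducible closed subvariety $Z\subseteq X$ over $k$ has a smooth point at which its normal space contains a $\kappa$-dimensional subspace that meets $Y_\infty$ only in $0$.
\end{definition}

Call $Z$ \emph{characteristic} for $Y$ if its normal spaces at all smooth points lie in $Y_\infty$. Then $X$ is $1$-transverse to $Y$ precisely when it has no characteristic subvariety. If $X$ is smooth of codimension $a$ and all of its normal spaces meet $Y_\infty$ only in $0$, then $X$ is $a$-transverse to $Y$. Our main result is the following.

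\begin{theorem}\label{thm:main}
If $X$ is $\kappa$-transverse to $Y$, then $\|F_{X,Y}\|\leq Cq^{-\kappa/2}$. Equivalently, every $f\colon\Fq^d\to\C$ with $\supp\ft f\subseteq Y$ satisfies
\[
\sum_{x\in X(\Fq)}|f(x)|^2\leq C^2q^{-\kappa}\sum_{x\in\Fq^d}|f(x)|^2.
\]
\end{theorem}

The exponent cannot exceed the smaller of the two codimensions in general. Indeed, the norms of a single row and a single column give
\begin{equation}\label{eq:lower}
\|F_{X,Y}\|^2\geq q^{-d}\max\{|X(\Fq)|,|Y(\Fq)|\}
\end{equation}
whenever both sets are nonempty. The next theorem shows that this limit is almost always attained.

\begin{theorem}\label{thm:generic}
There is an $N=N(d,D)$ with the following property. Suppose that $p>N$, and let $\kappa=d-\max\{\dim X,\dim Y\}$. Then there is a nonzero polynomial $\Delta$ over $k$ of degree at most $N$ such that $\gamma X$ is $\kappa$-transverse to $Y$ for each $\gamma\in\GL_d(k)$ with $\Delta(\gamma)\neq0$. In particular,
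\[
\|F_{\gamma X,Y}\|\leq Cq^{-\kappa/2}
\]
for all but a proportion $4N/q$ of the matrices $\gamma\in\GL_d(\Fq)$.
\end{theorem}

If $X$ and $Y$ are irreducible over $k$ and $q$ is large, then the Lang--Weil estimate shows that this matches \eqref{eq:lower} up to a constant. Thus any two such varieties, once placed in general position, index a Fourier submatrix whose norm has the same order as that of a random matrix of the same shape.

\begin{example}
Let $q$ be odd, and let $X$ and $Y$ be the spheres $x\cdot x=r$ and $\xi\cdot\xi=s$. Then $Y_\infty$ lies in the cone $\xi\cdot\xi=0$. If $r\neq0$, then the normal vector $x$ is never in this cone, so $\|F_{X,Y}\|\leq Cq^{-1/2}$. If $r=s=0$ and $d\geq3$, then $X$ is characteristic for $Y$. When $4\mid d$, a Gauss sum computation shows that $1_X+q^{d/2-1}\delta_0$ is its own Fourier transform. Hence two pairs of sets of nearly the same size can behave in opposite ways.
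\end{example}

\subsection{Arbitrary pairs of varieties}

Without transversality there may be nonzero solutions, but these account for all of the concentration that can occur.

\begin{theorem}\label{thm:gap}
Each singular value of $F_{X,Y}$ is either exactly $1$ or at most $Cq^{-1/2}$. If $q\geq4C^2$, then for every $f\colon\Fq^d\to\C$ there is a solution $f_0$ for $(X,Y)$ with
\[
\|f-f_0\|_2\leq2\big(\|f-1_Xf\|_2+\|\ft f-1_Y\ft f\|_2\big).
\]
\end{theorem}

The existence of solutions is a geometric property of the pair.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item There is a nonzero solution for $(X,Y)$ over some $\F_{q^r}$ with $q^r>C^2$.
\item There is a nonzero solution for $(X,Y)$ over $\F_{q^r}$ for infinitely many $r$.
\item Some nonzero perverse sheaf on $V$ is supported on $X$ and has its Fourier transform supported on $Y$.
\end{enumerate}
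If they hold, then there are irreducible closed subvarieties $Z\subseteq X$ and $W\subseteq Y$, each of which is characteristic for the other.
\end{theorem}

A pair of orthogonal subspaces is the simplest such pair $(Z,W)$. We do not claim that every such pair carries a solution.

\subsection{Functions with symmetry}

Theorem \ref{thm:main} applies directly to the orbits of many group actions.

\begin{example}
Let $V$ be the space of $n\times n$ matrices. Let $X$ and $Y$ consist of the matrices with two prescribed characteristic polynomials, the first of which is separable. Then $X$ is a smooth conjugacy class of codimension $n$. Up to transposition, its normal space at $x$ is the centralizer of $x$, which contains no nonzero nilpotent matrix. Since $Y_\infty$ consists of nilpotent matrices, $\|F_{X,Y}\|\leq Cq^{-n/2}$.

Now suppose that $f\neq0$ is supported on matrices with distinct eigenvalues. If $s$ characteristic polynomials occur in $\supp f$ and $t$ occur in $\supp\ft f$, then summing the squared norms of the $st$ blocks gives $st\geq C^{-2}q^n$. The function $f$ need not be invariant under conjugation.
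\end{example}

The symmetry groups in \cite{GKK} are subgroups $H\leq\Fqu$. When the index is small, their orbits are too large to be varieties of bounded degree, and we treat them by a separate argument. Let $\chi$ be a nontrivial character of $H$. The pair $(\Fq,\chi)$ has the \emph{strong uncertainty property} if
\begin{equation}\label{eq:sup}
|\supp f|+|\supp\ft f|\geq q+|H|-1
\end{equation}
for each nonzero $f\colon\Fq\to\C$ such that $f(hx)=\chi(h)f(x)$ for all $h\in H$ and $x\in\Fq$. This always holds when $q$ is prime, and \cite[Problem 6.13]{GKK} asks for a criterion in general. Subgroups of index at most $3$ are treated in \cite{GKK,DO}. Write $\varphi$ for Euler's function and $\omega(e)$ for the number of prime divisors of $e$.

\begin{theorem}\label{thm:order}
Let $H\leq\Fqu$ have index $m$, and let $\chi$ be a character of $H$ of order $e$. If $\varphi(e)\geq2^{m+\omega(e)}\sqrt q$, then $(\Fq,\chi)$ has the strong uncertainty property.
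\end{theorem}

Thus at most $2^mq^{1/2+o(1)}$ of the $(q-1)/m$ characters of $H$ fail to have the property. For every $m\geq2$ the exponent $1/2$ is optimal (Example \ref{ex:sharp}). Characters of smaller order are not covered, so we do not solve the problem of \cite{GKK} in full.

\subsection{Sources of the method}

Over the real numbers, a function whose Fourier transform is supported on a variety solves a system of differential equations. Holmgren's theorem then says that the normals to its support are characteristic \cite[\S8.6]{Hormander}. Aizenbud \cite{Aizenbud} proved related constraints for distributions on $p$-adic spaces.

A function on $\Fq^d$ has no derivatives, so we prove a Holmgren theorem for $\ell$-adic sheaves instead (Proposition \ref{prop:holmgren}). Its proof is a decomposition into plane waves, modeled on Beilinson's treatment of singular support \cite[\S3.5]{Beilinson}. We pass from sheaves to arbitrary functions by the familiar device of taking high powers of an operator. The resulting exponential sums have a growing number of variables, and we control them with the Betti number bounds of Katz \cite{KatzBetti}, as Sawin does in \cite{Sawin}. The proof of Theorem \ref{thm:order} rests on Katz's bounds for hypergeometric sums \cite{KatzESDE}, which also underlie the equidistribution theory of Gauss sums.

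\subsection{Organization of the paper}

Section \ref{sec:prelim} reformulates transversality and states the results that we use about sheaves and exponential sums. Section \ref{sec:holmgren} contains the Holmgren theorem. In Section \ref{sec:up} we prove Theorems \ref{thm:main}, \ref{thm:gap}, and \ref{thm:criterion}. Section \ref{sec:generic} treats general position. In Section \ref{sec:subgroups} we prove Theorem \ref{thm:order} and pose two problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Charts}

A \emph{$\kappa$-chart} for $Y$ is a tuple $(h;g_1,\ldots,g_\kappa)$ of polynomials over $k$ such that, at each point where $h\neq0$, no nontrivial linear combination of the gradients $\nabla g_i$ lies in $Y_\infty$. Since $0\in Y_\infty$, the gradients are linearly independent at such points. The \emph{locus} of the chart is the set $\{h\neq0,\ g_1=\cdots=g_\kappa=0\}$.

\begin{lemma}\label{lem:charts}
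\leavevmode
\begin{enumerate}
\item Let $z$ be a smooth point of an irreducible variety $Z$. Suppose that $(T_zZ)^\perp$ contains a $\kappa$-dimensional subspace that meets $Y_\infty$ only in $0$. Then there is a $\kappa$-chart with $h(z)\neq0$ in which each $g_i$ vanishes on $Z$.
\item The variety $X$ is $\kappa$-transverse to $Y$ if and only if it is covered by the loci of finitely many $\kappa$-charts.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $g_i$ vanishing on $Z$ whose gradients at $z$ form a basis of the given subspace. The points at which some nontrivial combination of the gradients lies in $Y_\infty$ form the image of a closed subset of $V\times\PP^{\kappa-1}$. This image is closed and omits $z$. Let $h$ vanish on it but not at $z$.

If $X$ is $\kappa$-transverse to $Y$, then (i) covers a dense open subset of each irreducible $Z\subseteq X$ by one locus. Noetherian induction gives a finite cover of $X$. Conversely, given a finite cover, some locus meets $Z$ in a dense set. Then its $g_i$ vanish on $Z$, and their gradients span the required subspace at any smooth point of $Z$ with $h\neq0$.
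\end{proof}

\subsection{Sheaves}

Fix a prime $\ell\neq p$ and an isomorphism $\overline\Q_\ell\cong\C$. A \emph{complex} is a bounded constructible complex of $\overline\Q_\ell$-sheaves on a variety over $k$. All functors are derived, and we omit Tate twists. We write $\cL_\psi(\Phi)$ for the Artin--Schreier sheaf of a function $\Phi$, and $\DD$ for Verdier duality.

We use the perverse $t$-structure \cite{BBD}, with cohomology objects $\pH^i$ and truncations $\tau_{\leq a}$, $\tau_{>a}$. Thus $A\in\cD^{\leq a}$ means that
\[
\dim\supp\mathcal H^i(A)\leq a-i\quad\text{for all $i$}.
\]
In particular, the stalks of such an $A$ vanish in degrees above $a$. Duality exchanges $\cD^{\leq a}$ and $\cD^{\geq-a}$, and there are no nonzero morphisms from $\cD^{\leq a}$ to $\cD^{\geq a+1}$. We need the following standard facts.

\begin{enumerate}[label={(S\arabic*)}]
\item\label{S1} The Fourier transform $\cF A=\pr_{2!}(\pr_1^*A\otimes\cL_\psi(x\cdot\xi))[d]$ is a $t$-exact equivalence. Its inverse is given by the same formula with $-x\cdot\xi$, and $\cF\DD A\cong[-1]^*\DD\cF A$ \cite[\S\S1.2--1.3]{Laumon}. The \emph{Fourier support} of $A$ is the support of $\cF A$.

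\item\label{S2} If $i$ is a closed immersion, then $i_*i^*$ preserves $\cD^{\leq a}$ and is left adjoint to the inclusion of the complexes supported on its image. The right adjoint is $i_*i^!=\DD i_*i^*\DD$. If $A$ is perverse, then $\pH^0(i_*i^*A)$ is a quotient of $A$ \cite[\S1.4]{BBD}.

\item\label{S3} Given $g\colon M\to\A^1$, call a complex on $M$ \emph{acyclic for $g$} if its vanishing cycles along $g^{-1}(0)$ are zero. This property is local on $M$. It is preserved by tensoring with a lisse sheaf, and by smooth pullback and proper pushforward over $\A^1$ \cite[Exp.~XIII]{SGA7}. For any complex $B$ on any variety $T$, the complex $\pr_2^*B$ on $\A^1\times T$ is acyclic for $\pr_1$ \cite[Th.~finitude, 2.16]{SGA4h}.

\item\label{S4} If $A\in\cD^{\leq a}$ is acyclic for $g$, then $A|_{g^{-1}(0)}\in\cD^{\leq a-1}$. Indeed, this restriction is the complex of nearby cycles, the restriction of $A$ to the geometric generic fiber lies in $\cD^{\leq a-1}$, and the nearby cycle functor is right $t$-exact \cite[4.4.2]{BBD}.
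\end{enumerate}

Let $i_X$ and $i_Y$ be the inclusions of $X$ and $Y$ in $V$, and define
\[
\sP_X=i_{X*}i_X^*,\qquad \sP_Y=\cF^{-1}i_{Y*}i_Y^*\cF.
\]
By \ref{S1} and \ref{S2}, the functor $\sP_Y$ preserves $\cD^{\leq a}$ and is left adjoint to the inclusion of the complexes with Fourier support in $Y$.

\subsection{Exponential sums}

Let $\Pi\subseteq\A^\nu$ be a variety over $\Fq$, and let $\Phi$ be a polynomial over $\Fq$. The Grothendieck trace formula and Deligne's theorem \cite[3.3.4]{WeilII} give
\begin{equation}\label{eq:deligne}
\Big|\sum_{u\in\Pi(\Fq)}\psi(\Phi(u))\Big|\leq\sum_iq^{i/2}\dim H^i_c(\Pi,\cL_\psi(\Phi)).
\end{equation}
If $\deg\Phi\leq D$ and $\Pi$ is cut out over $k$ by $r$ polynomials of degree at most $D$, then \cite[Theorem 12]{KatzBetti} gives
\begin{equation}\label{eq:katz}
\sum_i\dim H^i_c(\Pi,\cL_\psi(\Phi))\leq3(D+2)^{\nu+r};
\end{equation}
see \cite{WZ} for refinements. By Kronecker's theorem, each of $X$ and $Y$ is cut out over $k$, as a set, by $d+1$ generic linear combinations of its equations.

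\section{A Holmgren theorem for sheaves}\label{sec:holmgren}

In this section $X$ and $Y$ may be any nonempty closed subvarieties of $V$ over $k$.

\begin{proposition}\label{prop:holmgren}
Let $A$ be a complex on $V$ with Fourier support in $Y$. Let $M\subseteq V$ be smooth and locally closed, and let $g\colon M\to\A^1$ be a smooth morphism. Suppose that $dg_x$ and $v\mapsto v\cdot\eta$ are linearly independent forms on $T_xM$ for every $x\in M$ and every nonzero $\eta\in Y_\infty$. Then $A|_M$ is acyclic for $g$.
\end{proposition}

\begin{proof}
If $Y=V$, then the hypothesis forces $M$ to be empty. Otherwise we may translate $Y$ so that $0\notin Y$. This does not change $Y_\infty$, and it tensors $A$ with a lisse sheaf.

Let $\PP=\PP^{d-1}$, and let $\pi\colon Y\to\PP$ send $\xi$ to the line that it spans. Since $0\notin Y$, this map extends to the projective closure of $Y$, and the added points map onto $\PP(Y_\infty)$. Hence $\pi$ is proper over the open set $\Omega=\PP\setminus\PP(Y_\infty)$.

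Let $B=(\cF A)|_Y$, and define a complex on $M\times\PP$ by
\[
G=(\id\times\pi)_!\big(\pr_2^*B\otimes\cL_\psi(-x\cdot\xi)\big).
\]
Fourier inversion and proper base change give $A|_M=\pr_{1!}G[d]$. Since $\PP$ is proper, it suffices by \ref{S3} to show that $G$ is acyclic for $g\circ\pr_1$. We check this locally.

\emph{Over $\Omega$.} The complex $\pr_2^*B$ on $M\times\pi^{-1}(\Omega)$ is the pullback, under the smooth map $g\times\id$, of the complex $\pr_2^*B$ on $\A^1\times\pi^{-1}(\Omega)$. Hence it is acyclic. It remains so after we tensor it with the lisse sheaf $\cL_\psi(-x\cdot\xi)$ and push it forward by the proper map $\id\times\pi$.

\emph{Near a point $(x_0,\eta_0)$ with $\eta_0\in\PP(Y_\infty)$.} Choose a standard affine open set $\PP_j=\{\eta:\eta_j=1\}$ that contains $\eta_0$. On $\pi^{-1}(\PP_j)$ we have $\xi=\xi_j\,\pi(\xi)$, and hence $x\cdot\xi=\xi_j\,(x\cdot\pi(\xi))$. Let $s$ be the coordinate on $\A^1$, and define a complex on $\A^1\times\PP_j$ by
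\[
G'=(\id\times\pi)_!\big(\pr_2^*B\otimes\cL_\psi(-s\xi_j)\big).
\]
By proper base change, $G|_{M\times\PP_j}$ is the pullback of $G'$ under $(x,\eta)\mapsto(x\cdot\eta,\eta)$. It is therefore the pullback of $\pr_2^*G'$ under
\[
M\times\PP_j\to\A^1\times(\A^1\times\PP_j),\qquad(x,\eta)\mapsto\big(g(x),(x\cdot\eta,\eta)\big).
\]
The independence hypothesis says that this map has surjective differential at $(x_0,\eta_0)$, so it is smooth near that point. By \ref{S3}, $G$ is acyclic there.
\end{proof}

\begin{lemma}\label{lem:locus}
If $A\in\cD^{\leq a}$ has Fourier support in $Y$, then its restriction to the locus of any $\kappa$-chart for $Y$ lies in $\cD^{\leq a-\kappa}$.
\end{lemma}

\begin{proof}
Let $M_j=\{h\neq0,\ g_1=\cdots=g_j=0\}$ for $0\leq j\leq\kappa$. Each $M_j$ is smooth, with normal space spanned by $\nabla g_1,\ldots,\nabla g_j$. The function $g_j$ is smooth on $M_{j-1}$. A linear dependence on $T_xM_{j-1}$ between $dg_j$ and a nonzero $\eta\in Y_\infty$ would put $\eta$ in the span of $\nabla g_1(x),\ldots,\nabla g_j(x)$, which the definition of a chart forbids. So $A|_{M_{j-1}}$ is acyclic for $g_j$ by Proposition \ref{prop:holmgren}. Induction and \ref{S4} give $A|_{M_j}\in\cD^{\leq a-j}$.
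\end{proof}

Although transversality is not symmetric in $X$ and $Y$, it controls both of our functors.

\begin{proposition}\label{prop:drop}
Suppose that $X$ is $\kappa$-transverse to $Y$, and let $A\in\cD^{\leq a}$.
\begin{enumerate}
\item If $A$ has Fourier support in $Y$, then $\sP_XA\in\cD^{\leq a-\kappa}$.
\item If $A$ is supported on $X$, then $\sP_YA\in\cD^{\leq a-\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:charts}, finitely many loci cover $X$. Lemma \ref{lem:locus} bounds the dimension of the support of $\mathcal H^i(A)$ on each of them, which proves (i).

For (ii), we may assume that $\sP_YA\neq0$. Let $b$ be the largest integer such that $B=\pH^b(\sP_YA)$ is nonzero. By \ref{S1}, $B$ has Fourier support in $Y$. The nonzero morphism $\sP_YA\to B[-b]$ corresponds by adjunction to a nonzero morphism $A\to B[-b]$. Since $A$ is supported on $X$, this gives a nonzero morphism
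\[
A\to i_{X*}i_X^!B[-b]=(\DD\sP_X\DD B)[-b].
\]
Now $\DD B$ is perverse and has Fourier support in $-Y$, whose cone at infinity is $Y_\infty$. By (i), we have $\sP_X\DD B\in\cD^{\leq-\kappa}$, so the target of our morphism lies in $\cD^{\geq\kappa+b}$. Hence $\kappa+b\leq a$.
\end{proof}

\section{The uncertainty principle}\label{sec:up}

\subsection{From sheaves to functions}

Let $P_X$ be the orthogonal projection onto the functions supported on $X$. Let $P_Y$ be the orthogonal projection onto the functions whose Fourier transform is supported on $Y$. The nonzero singular values of $F_{X,Y}$ are those of $P_YP_X$. For $x_0\in X$ and $n\geq1$, put
\[
T_n=P_Y(P_XP_Y)^{n-1},\qquad L_n=\sP_Y(\sP_X\sP_Y)^{n-1}\delta_{x_0}.
\]
Here $\delta_{x_0}$ is the skyscraper sheaf at $x_0$, which lies in $\cD^{\leq0}$. If $x_0\in X(\Fq)$, we use the same symbol for the indicator function of $x_0$.

\begin{lemma}\label{lem:entry}
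Let $x_0\in X(\Fq)$ and $x\in\Fq^d$. If the stalk of $L_n$ at $x$ vanishes in degrees above $-w$, then $|(T_n\delta_{x_0})(x)|\leq3C^{2n-1}q^{-w/2}$.
\end{lemma}

\begin{proof}
Let $\Pi=X^{n-1}\times Y^n$, with coordinates $x_1,\ldots,x_{n-1},\xi_1,\ldots,\xi_n$. Put $x_n=x$ and $\Phi=\sum_{j=1}^n(x_{j-1}-x_j)\cdot\xi_j$. Expanding the definitions gives
\[
(T_n\delta_{x_0})(x)=q^{-dn}\sum_{u\in\Pi(\Fq)}\psi(\Phi(u)).
\]
The same expansion, with proper base change, identifies the stalk of $L_n$ at $x$ with $R\Gamma_c(\Pi,\cL_\psi(\Phi))[2dn]$. Hence $H^i_c(\Pi,\cL_\psi(\Phi))=0$ for $i>2dn-w$. Apply \eqref{eq:deligne} and \eqref{eq:katz} with $\nu=d(2n-1)$ and $r=(d+1)(2n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Proposition \ref{prop:drop} $2n-1$ times gives $L_n\in\cD^{\leq-\kappa(2n-1)}$ for each $x_0\in X$. By Lemma \ref{lem:entry}, each entry of the $q^d\times q^d$ matrix $T_nP_X$ has absolute value at most $3(Cq^{-\kappa/2})^{2n-1}$. If $S=P_YP_X$, then $T_nP_X=S(S^*S)^{n-1}$. Therefore
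\[
\|F_{X,Y}\|^{2n-1}=\|T_nP_X\|\leq3q^d\,(Cq^{-\kappa/2})^{2n-1}.
\]
Take $(2n-1)$th roots and let $n\to\infty$.
\end{proof}

\subsection{Stability}

We now drop the transversality hypothesis. Let $\cS$ be the class of perverse sheaves with support in $X$ and Fourier support in $Y$. It is closed under subquotients and extensions. Let $\cD_a$ be the class of complexes $A$ such that $\pH^i(A)\in\cS$ for all $i>a$.

\begin{lemma}\label{lem:moddrop}
We have $L_n\in\cD_{1-2n}$ for all $n\geq1$ and $x_0\in X$.
\end{lemma}

\begin{proof}
We claim that if $A\in\cD_a$ has Fourier support in $Y$, then $\sP_XA\in\cD_{a-1}$. The complex $\tau_{>a}A$ is supported on $X$, so there is a distinguished triangle
\[
\sP_X\tau_{\leq a}A\longrightarrow\sP_XA\longrightarrow\tau_{>a}A.
\]
All perverse cohomology of the third term lies in $\cS$. The first term lies in $\cD^{\leq a}$, and its $\pH^a$ is $\pH^0(\sP_X\,\pH^aA)$. This sheaf is supported on $X$. By \ref{S2} it is a quotient of $\pH^aA$, so it has Fourier support in $Y$ and belongs to $\cS$. The long exact sequence proves the claim.

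After conjugation by $\cF$, the same argument shows that $\sP_YA\in\cD_{a-1}$ whenever $A\in\cD_a$ is supported on $X$. Now start from $\delta_{x_0}\in\cD_0$ and alternate the two statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma \ref{lem:moddrop}, the complex $\tau_{>1-2n}L_n$ is supported on $X$. So at each point outside $X$, the stalk of $L_n$ vanishes in degrees above $1-2n$. Lemma \ref{lem:entry} gives
\[
\|(I-P_X)T_nP_X\|\leq3q^d\,(Cq^{-1/2})^{2n-1}.
\]
Let $\sigma\in(0,1)$ be a singular value of $F_{X,Y}$. Choose a unit vector $f=P_Xf$ with $P_XP_Yf=\sigma^2f$. Then $\|P_Yf\|_2^2=\sigma^2$ and $\|P_XP_Yf\|_2^2=\sigma^4$, so
\[
\|(I-P_X)T_nf\|_2=\sigma^{2n-2}\,\|(I-P_X)P_Yf\|_2=\sigma^{2n-1}\sqrt{1-\sigma^2}.
\]
Letting $n\to\infty$ shows that $\sigma\leq Cq^{-1/2}$.

For the second assertion, let $f_0$ be the orthogonal projection of $f$ onto the space of solutions, and let $u=f-f_0$. The solutions are exactly the vectors whose norm is preserved by $P_XP_Y$. Hence $\|P_XP_Yu\|_2\leq\frac12\|u\|_2$ by the first assertion. The result follows from
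\[
u=(f-P_Xf)+P_X(f-P_Yf)+P_XP_Yu.\qedhere
\]
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (ii) implies (i). If (iii) fails, then $\cD_a=\cD^{\leq a}$, so $L_n\in\cD^{\leq1-2n}$ by Lemma \ref{lem:moddrop}. The proof of Theorem \ref{thm:main} then bounds $\|F_{X,Y}\|$ over $\F_{q^r}$ by $Cq^{-r/2}$, and (i) fails.

Suppose that (iii) holds, and let $B\in\cS$ be nonzero. Choose a closed point $x_0\in X$ at which $\DD B$ has a nonzero stalk. Then $\Hom(\delta_{x_0},B[j])\neq0$ for some $j$. Repeated adjunction gives
\[
\Hom(L_n,B[j])=\Hom(\delta_{x_0},B[j])\neq0,
\]
so $B'=\pH^i(L_n)$ is nonzero for some $i\geq-j$. If $n$ is large, then $i>1-2n$, and $B'\in\cS$ by Lemma \ref{lem:moddrop}.

Like $L_n$, the sheaf $B'$ is defined over the finite field $\Fq(x_0)$. By the trace formula, its trace function over each extension of that field is a solution for $(X,Y)$. At a general closed point of a component of its support, the stalk of $B'$ is nonzero and lies in a single degree. The traces at that point over successive extensions are, up to sign, the power sums of finitely many nonzero numbers. Infinitely many of these are nonzero, which proves (ii).

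For the last assertion, choose a simple object $B\in\cS$. Then $\cF B$ is also simple, so the supports $Z$ of $B$ and $W$ of $\cF B$ are irreducible. Suppose that $Z$ is not characteristic for $W$. Lemma \ref{lem:charts}(i) gives a $1$-chart $(h;g)$ for $W$ such that $g$ vanishes on $Z$ and $h$ does not. The restriction of $B$ to its locus is a nonzero perverse sheaf, but it lies in $\cD^{\leq-1}$ by Lemma \ref{lem:locus}. This is a contradiction. The same argument applies to $\cF B$, whose Fourier support is $-Z$.
\end{proof}

\section{General position}\label{sec:generic}

Definition \ref{def:transverse} involves all subvarieties of $\gamma X$, and we must control them simultaneously. We do this over $\C$ with the maximum principle and then transfer the result to large characteristic. Definition \ref{def:transverse} and Lemma \ref{lem:charts} make sense over any algebraically closed field.

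\begin{lemma}\label{lem:complex}
Let $X,Y\subseteq\C^d$ be nonempty closed subvarieties of dimension at most $d-\kappa$. Then $\gamma X$ is $\kappa$-transverse to $Y$ for all $\gamma$ in a nonempty Euclidean open subset of $\GL_d(\C)$.
\end{lemma}

\begin{proof}
The cases $\kappa=0$ and $\kappa=d$ are trivial. Otherwise, some $\kappa$-dimensional subspace meets $Y_\infty$ only in $0$. Choose coordinates $x=(x',x'')\in\C^\kappa\times\C^{d-\kappa}$ and dual coordinates $\xi=(\xi',\xi'')$ in which this subspace is $\{\xi''=0\}$. By compactness, there is a $c>0$ such that
\begin{equation}\label{eq:cone}
|\xi''|>c|\xi'|\quad\text{for all nonzero $\xi\in Y_\infty$}.
\end{equation}

Let $\mathcal U$ be the set of $\gamma$ such that $|x'|<c|x''|$ for all nonzero $x\in\gamma X_\infty$. This set is open. To see that it is nonempty, choose $\gamma$ so that $\gamma X_\infty$ meets $\{x''=0\}$ only in $0$, and compose it with $(x',x'')\mapsto(tx',x'')$ for a small $t>0$.

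Let $\gamma\in\mathcal U$, and let $Z\subseteq\gamma X$ be closed and irreducible. Choose a polynomial $h$ that vanishes on the singular locus of $Z$ but not on all of $Z$, and consider
\[
u(x)=|x'|^2-c^2|x''|^2+\log|h(x)|.
\]
Every limiting direction of an unbounded sequence in $Z$ lies in $\gamma X_\infty$. Hence there is a $\delta>0$ such that $|x'|^2-c^2|x''|^2\leq-\delta|x|^2$ for all large $x\in Z$. It follows that $u$ tends to $-\infty$ at infinity in $Z$, as it does at the zeros of $h$. So $u$ attains its maximum on $Z$ at a smooth point $z$ with $h(z)\neq0$.

Given $v\in T_zZ$, restrict $u$ to a holomorphic disc in $Z$ through $z$ with tangent vector $v$. The function $\log|h|$ is harmonic on a small such disc, and the Laplacian of $u$ at its maximum is nonpositive. Therefore $|v'|\leq c|v''|$. Thus there is a linear map $L\colon\C^{d-\kappa}\to\C^\kappa$ with $\|L\|\leq c$ such that $v'=Lv''$ for all $v\in T_zZ$. The vectors $(\eta,-L^{\mathsf T}\eta)$ with $\eta\in\C^\kappa$ form a $\kappa$-dimensional subspace of $(T_zZ)^\perp$. They satisfy $|\xi''|\leq c|\xi'|$, so by \eqref{eq:cone} this subspace meets $Y_\infty$ only in $0$.
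\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Suppose that no $N$ works. Then there are counterexamples $(X_i,Y_i)$ over $k_i=\overline\F_{p_i}$, with $p_i>i$, for which no $\Delta$ of degree at most $i$ exists. After passing to a subsequence, we may assume that they have the same $\kappa$. A nonprincipal ultraproduct of the $k_i$ is algebraically closed, has characteristic $0$, and has the cardinality of the continuum, so we identify it with $\C$. The equations of $X_i$ and $Y_i$ have bounded degree, and we may take them to be bounded in number. They therefore define nonempty varieties $X,Y\subseteq\C^d$. These have dimension at most $d-\kappa$, since dimension is a first-order property of the coefficients.

Choose polynomials $R_1,\ldots,R_t$ that vanish on $Y$ and whose leading forms cut out $Y_\infty$. Let $K$ be the countable field generated by their coefficients and those of the equations of $X$ and $Y$. The open set in Lemma \ref{lem:complex} contains a matrix $\gamma_0$ whose entries are algebraically independent over $K$. By Lemma \ref{lem:charts}, there is an $n$ such that $\gamma_0$ has the following property:
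\begin{quote}
$\gamma$ is invertible, and $\gamma X$ is covered by the loci of $n$ $\kappa$-charts, given by polynomials of degree at most $n$, relative to the cone cut out by the leading forms of $R_1,\ldots,R_t$.
\end{quote}
This is a first-order property of $\gamma$ with parameters in $K$. By quantifier elimination, it defines a constructible set over $K$. Since this set contains $\gamma_0$, it contains $\{\Delta\neq0\}$ for some nonzero polynomial $\Delta$.

By \L o\'s's theorem, for almost all $i$ we obtain a nonzero $\Delta_i$ of the same degree and polynomials $R_{j,i}$ that vanish on $Y_i$, such that the corresponding property holds whenever $\Delta_i(\gamma)\neq0$. The leading forms of the $R_{j,i}$ vanish on $(Y_i)_\infty$, so the charts in that property are charts for $Y_i$. By Lemma \ref{lem:charts}, $\gamma X_i$ is $\kappa$-transverse to $Y_i$ whenever $\Delta_i(\gamma)\neq0$. This is a contradiction for large $i$.

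Finally, a nonzero polynomial of degree at most $N$ has at most $Nq^{d^2-1}$ zeros in $\Fq^{d\times d}$, while $|\GL_d(\Fq)|\geq q^{d^2}/4$. The last assertion now follows from Theorem \ref{thm:main}.
\end{proof}

\section{Subgroups of the multiplicative group}\label{sec:subgroups}

\subsection{Characters of large order}

Let $H\leq\Fqu$ have index $m$, let $\alpha$ generate $\Fqu$, and let $\chi$ be a nontrivial character of $H$. By \cite[Proposition 4.8]{GKK}, the pair $(\Fq,\chi)$ has the strong uncertainty property if and only if no minor of
\[
M(\chi)=\Big[\sum_{h\in H}\chi(h)\psi(h\alpha^{a+b})\Big]_{0\leq a,b<m}
\]
vanishes. For a character $\rho$ of $\Fqu$, let $G(\rho)=\sum_{x\neq0}\rho(x)\psi(x)$. Let $\theta$ be a character of order $m$, so that its kernel is $H$, and put $\zeta=\overline\theta(\alpha)$. If $\rho$ extends $\chi$, then \cite[Lemma 6.4]{GKK} gives
\begin{equation}\label{eq:gauss}
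M(\chi)_{a,b}=\frac{\overline\rho(\alpha^{a+b})}{m}\sum_{j=0}^{m-1}\zeta^{j(a+b)}G(\rho\theta^j).
\end{equation}

\begin{lemma}\label{lem:orth}
Let $I,I'\subseteq\{0,\ldots,m-1\}$ be disjoint sets of size $s\geq1$, and let
\[
\Psi(\rho)=q^{-s}\prod_{j\in I}G(\rho\theta^j)\prod_{j\in I'}\overline{G(\rho\theta^j)}.
\]
Then $|\sum_{\rho\in\Gamma}\Psi(\rho)|<s\sqrt q$ for each group $\Gamma$ of characters of $\Fqu$.
\end{lemma}

\begin{proof}
Expanding the Gauss sums gives $\Psi(\rho)=q^{-s}\sum_{x\neq0}\rho(x)K(x)$, where
\[
K(x)=\sum_{\prod u_j=x\prod v_j}\psi\Big(\sum_{j\in I}u_j-\sum_{j\in I'}v_j\Big)\prod_{j\in I}\theta^j(u_j)\prod_{j\in I'}\overline\theta^j(v_j)
\]
and all variables lie in $\Fqu$. This is a hypergeometric sum of type $(s,s)$ with disjoint lists of characters, so $|K(x)|\leq sq^{s-1/2}$ for all $x\neq0$ by \cite[Theorem 8.4.2]{KatzESDE}. Summing over $\rho\in\Gamma$ leaves $(q-1)/|\Gamma|$ values of $x$, each with weight $|\Gamma|$.
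\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The hypothesis implies that $e>1$. Suppose that the minor of $M(\chi)$ with rows $A$ and columns $B$ vanishes, where $|A|=|B|=n$. Since $p\nmid e$, each character of $H$ of order $e$ is conjugate to $\chi$ by a field automorphism that fixes the values of $\psi$. So the same minor vanishes for all of these characters.

Let $E$ be the set of the $m\varphi(e)$ characters of $\Fqu$ whose restriction to $H$ has order $e$. For each $n$-element set $J\subseteq\{0,\ldots,m-1\}$, define
\[
G_J(\rho)=q^{-n/2}\prod_{j\in J}G(\rho\theta^j),\qquad
c_J=\det[\zeta^{aj}]_{a\in A,\,j\in J}\,\det[\zeta^{bj}]_{b\in B,\,j\in J}.
\]
By \eqref{eq:gauss} and the Cauchy--Binet formula, $\sum_Jc_JG_J(\rho)=0$ for all $\rho\in E$. For $J=\{0,\ldots,n-1\}$, the coefficient $c_J$ is a product of nonzero Vandermonde determinants. Hence the functions $G_J$ are linearly dependent on $E$.

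For $\rho\in E$, each $\rho\theta^j$ is nontrivial, so $|G(\rho\theta^j)|=\sqrt q$. The Gram matrix of the $G_J$ on $E$ therefore has diagonal entries $m\varphi(e)$. If $J\neq J'$, then $G_J\overline{G_{J'}}$ agrees on $E$ with the function $\Psi$ of Lemma \ref{lem:orth} for $I=J\setminus J'$ and $I'=J'\setminus J$. M\"obius inversion writes the indicator function of $E$ as a signed sum of the indicator functions of $2^{\omega(e)}$ groups of the form $\{\rho:(\rho|_H)^t=1\}$. So each off-diagonal entry has absolute value less than $2^{\omega(e)}m\sqrt q$. Each row has fewer than $2^m$ such entries. By our hypothesis, the Gram matrix is strictly diagonally dominant and hence invertible, which is a contradiction.
\end{proof}

\begin{example}\label{ex:sharp}
Let $q=r^2$, and let $m$ divide $r+1$ with $1<m<r+1$. Then $H$ contains $\F_r^\times$. Let $\chi$ be a nontrivial character of $H/\F_r^\times$, and let $f$ equal $\chi$ on $H$ and $0$ elsewhere. Summing over each coset of $\F_r^\times$ and using the nontriviality of $\chi$ gives
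\[
\ft f(\xi)=\sum_{\substack{h\in H/\F_r^\times\\ \Tr_{\Fq/\F_r}(h\xi)=0}}\chi(h).
\]
This vanishes at $0$, and it is supported on one coset of $H$ because the kernel of the trace is an $\F_r$-line. Thus $|\supp f|+|\supp\ft f|\leq2|H|$, which violates \eqref{eq:sup}. There are $(\sqrt q+1)/m-1$ such characters, and some have order $(\sqrt q+1)/m$.
\end{example}

\subsection{Open problems}

Theorem \ref{thm:criterion} decides the existence of solutions only in terms of sheaves.

\begin{problem}
Which pairs of mutually characteristic varieties carry a nonzero solution?
\end{problem}

Our second problem asks for a higher-dimensional form of the additive inequality with which we began. Let $Q$ and $R$ be polynomials on $\F_p^d$ of bounded degree such that every level set of $Q$ is $1$-transverse to every level set of $R$. If $f\neq0$, then Theorem \ref{thm:main} gives $|Q(\supp f)|\,|R(\supp\ft f)|\geq C^{-2}p$.

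\begin{problem}
Is there a $c>0$, depending only on $d$ and the degrees of $Q$ and $R$, such that $|Q(\supp f)|+|R(\supp\ft f)|\geq cp$ for all $f\neq0$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aizenbud} A.~Aizenbud, \emph{A partial analog of the integrability theorem for distributions on $p$-adic spaces and applications}, Israel J. Math. \textbf{193} (2013), 233--262.

\bibitem{Beilinson} A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. (N.S.) \textbf{22} (2016), 1797--1819.

\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BL} A.~Bir\'o and V.~F. Lev, \emph{Uncertainty in finite planes}, J. Funct. Anal. \textbf{281} (2021); arXiv:1808.07424.

\bibitem{SGA4h} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{WeilII} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

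\bibitem{SGA7} P.~Deligne and N.~M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{DO} D.~F. D\'iaz Padilla and J.~A. Ochoa Arango, \emph{On an uncertainty principle for small index subgroups of finite fields}, arXiv:2310.09992.

\bibitem{DS} D.~L. Donoho and P.~B. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{GKK} S.~R. Garcia, G.~Karaali, and D.~J. Katz, \emph{An improved uncertainty principle for functions with symmetry}, J. Algebra \textbf{586} (2021), 899--934; arXiv:1807.07648.

\bibitem{GJ} S.~Ghobber and P.~Jaming, \emph{On uncertainty principles in the finite dimensional setting}, Linear Algebra Appl. \textbf{435} (2011), 751--768.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators. I}, Springer, 1983.

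\bibitem{IJM} A.~Iosevich, P.~Jaming, and A.~Mayeli, \emph{Uncertainty principle, annihilating pairs and Fourier restriction}, Acta Math. Hungar. \textbf{178} (2026), 220--238.

\bibitem{KatzESDE} N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem{KatzBetti} N.~M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{Laumon} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem{MS} T.~Matolcsi and J.~Sz\H{u}cs, \emph{Intersection des mesures spectrales conjugu\'ees}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{277} (1973), A841--A843.

\bibitem{Meshulam} R.~Meshulam, \emph{An uncertainty inequality for finite abelian groups}, European J. Combin. \textbf{27} (2006), 63--67.

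\bibitem{Sawin} W.~Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026.

\bibitem{SL} P.~Stevenhagen and H.~W. Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

\bibitem{Tao} T.~Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), 121--127.

\bibitem{WZ} D.~Wan and D.~Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
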